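\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\R{{\mathbb R}}
\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\B{{\mathcal B}}
\newcommand\e{{\rm e}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the limit theorems for iid products of positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For iid products of positive matrices, Cuny, Dedecker and Merlev\`ede proved the almost sure invariance principle (ASIP) with rate $o(n^{1/p})$ under a moment of order $p>2$, and the Berry-Esseen theorem with rate $O(n^{1-p/2})$ when $p\in(2,3]$. We deduce both theorems, under the same assumptions, from one elementary estimate on Fourier operators. The new step is a coupling of the norm cocycle with a sum of independent variables, each distributed as the logarithm of the spectral radius of a short product. The ASIP then follows from a single use of the strong approximation for independent variables. The matrix norm, the spectral radius and the matrix coefficients are covered as well.
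\end{abstract}

{\it AMS 2020 subject classifications}: 60F17, 60F05, 60B15.

{\it Key words and phrases}. Positive matrices; cocycle; almost sure invariance principle; Berry-Esseen theorem; coupling.

\section{Introduction}

Let $A_n=Y_n\cdots Y_1$ be a product of iid matrices with non-negative entries. Hennion \cite{Hennion} proved the central limit theorem for $\log\|A_nx\|$ under a moment of order 2. Cuny, Dedecker and Merlev\`ede \cite[Theorems 6.1 and 7.1]{CDM} showed that, under a moment of order $p$, the ASIP and the Berry-Esseen theorem hold with the same rates as for sums of iid variables. We give a short proof of these two results, which are Theorems \ref{ASIP} and \ref{BE} below.

\medskip

In \cite{CDM} they rest on two separate arguments, both carried out elsewhere. The ASIP comes from \cite[Theorem 1]{CDM-KMT}, an adaptation of the method of Berkes, Liu and Wu \cite{BLW}. That method truncates the increments and makes them $m$-dependent. It then builds a Gaussian approximation conditionally on part of the innovations, removes the conditioning by a second Gaussian approximation, and finally corrects the variance. The Berry-Esseen theorem is obtained by repeating the blocking argument of \cite{CDMP}. For invertible matrices, Cai, Shao, Xiao and Zhang \cite{CSXZ} recently reached the same Berry-Esseen rates by $m$-dependent approximation and Stein's method.

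\medskip

The Nagaev-Guivarc'h method (see \cite{HH}) is much lighter. Xiao, Grama and Liu \cite{XGL} used it to prove the Berry-Esseen theorem under a moment of order 3 and an additional condition on the entries. For the ASIP, however, the spectral approach of Gou\"ezel \cite{Gouezel} only gives exponents larger than $1/4$. As far as we know, better rates for matrix products have always been obtained through the scheme of \cite{BLW}, even when a spectral gap is available, as in \cite{BM}.

\medskip

We show that the spectral estimate alone reduces the ASIP to the independent case. Let $Z$ be a smoothing variable and let $R$ be distributed as the logarithm of the spectral radius of $A_{2\ell}$, with $Z$, $R$ and $(Y_n)$ independent. For a fixed vector $x_0$, the random \emph{vectors}
\begin{equation}\label{idea}
\e^{Z}A_{3\ell}\,x_0\qquad\mbox{and}\qquad \e^{R}\,\e^{Z}A_{\ell}\,x_0
\end{equation}
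have the same law up to an error which is exponentially small in $\ell$. So, each time the product has length $3\ell$, one can split off an independent scalar factor and bring the length back to $\ell$. Positive matrices do not amplify the errors, and this can be repeated indefinitely. No $m$-dependent approximation, conditional Gaussian approximation or random variance appears.

\medskip

For $p>2$, the only deep result that we quote is Sakhanenko's theorem for independent variables \cite{Sakhanenko}, which \cite{BLW} also uses. Some such input is needed, since the ASIP for $Y_n=\e^{\xi_n}J$, where all entries of $J$ equal $1/d$, is the theorem of Koml\'os, Major and Tusn\'ady. For $p=2$ we quote the martingale ASIP, as \cite{CDM} does. Our argument needs exponential contraction, so it does not replace the general theorems of \cite{BLW} and \cite{CDM-KMT}. We do not discuss the rates under exponential moments announced in \cite{CDM}.

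\medskip

Several ingredients are borrowed. Section 2 follows \cite{Hennion} and \cite{CDM}. Sections 3 and 6 are an elementary version of the Nagaev-Guivarc'h argument. Smoothing by a variable with compactly supported characteristic function is used in \cite{Gouezel}, and the step by step construction of independent variables goes back to Berkes and Philipp \cite{BP}. Lemma \ref{trace} is an analogue of the classical estimate for sums over periodic orbits (see \cite{PP}). Blocks whose two ends are identified also occur in the variance computation of \cite[Section 3.2]{BLW}. What we believe to be new is \eqref{idea} and its use.

\medskip

Section 2 contains the notation and the contraction property, and Section 3 the estimate on Fourier operators. In Section 4 we construct the coupling.

\medskip

The ASIP is proved in Section 5 and the Berry-Esseen theorem in Section 6. Sections 7 and 8 are complements, on the matrix coefficients and on general cones.

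\medskip

Throughout, $C>0$ and $a\in(0,1)$ are constants which depend only on the law of $Y_1$ and on $p$, and which may change from line to line. Statements of \cite{CDM} are numbered as in the version of January 2023.

\section{Norm cocycle and invariant measure}

Let $d\ge2$. Denote by $G$ the semi-group of $d\times d$ matrices with non-negative entries and no zero row or column, and by $G^+$ the set of matrices with strictly positive entries. Let $\|\cdot\|$ be the $\ell^1$ norm, and set
$$
K=[0,\infty)^d\setminus\{0\},\qquad S^+=\{x\in K:\|x\|=1\},\qquad x_0=(1/d,\ldots,1/d).
$$
For $g\in G$ and $x\in S^+$, put $g\cdot x=gx/\|gx\|$ and $\sigma(g,x)=\log\|gx\|$, so that $\sigma(gg',x)=\sigma(g,g'\cdot x)+\sigma(g',x)$. Let $\|g\|$ and $v(g)$ be the maximum and the minimum of $\|gx\|$ on $S^+$, and let $N(g)=\max(\|g\|,1/v(g))\ge1$. Let $\kappa(g)$ be the spectral radius of $g$. By the Perron-Frobenius theorem, there is $z\in S^+$ such that
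\begin{equation}\label{PF}
g\cdot z=z\qquad\mbox{and}\qquad\sigma(g,z)=\log\kappa(g).
\end{equation}

A probability $\mu$ on $G$ \emph{admits a moment of order $p$} if $\log N\in L^p(\mu)$. It is \emph{strictly contracting} if $\mu^{*r}(G^+)>0$ for some $r\ge1$. From now on, $\mu$ is strictly contracting and admits a moment of order $p\ge2$. The $Y_n$ are iid with law $\mu$, $A_n=Y_n\cdots Y_1$, $A_0={\rm Id}$, and $\Lambda_n=\log N(Y_n)$. By the cocycle property,
\begin{equation}\label{trivial}
|\sigma(A_n,x)-\sigma(A_m,x)|\le\Lambda_{m+1}+\cdots+\Lambda_n\qquad(0\le m\le n,\ x\in S^+).
\end{equation}

For $u,w\in K$, let $M(u,w)=\inf\{c>0:u\le cw\}\in(0,\infty]$. The distances of Thompson and Hilbert are
$$
d_T(u,w)=\log\max\big(M(u,w),M(w,u)\big),\qquad d_H(u,w)=\log\big(M(u,w)M(w,u)\big).
$$
An element of $G$ is linear and preserves the order, so it increases neither distance. Clearly $|\log\|u\|-\log\|w\||\le d_T(u,w)$. On $S^+$ we have $M\ge1$, hence $d_T\le d_H$.

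We endow $S^+$ with the metric $\rho=\min(1,d_H)$, and denote by $c(g)\le1$ the Lipschitz constant of $x\mapsto g\cdot x$. It is submultiplicative, and $g\cdot S^+$ has diameter at most $c(g)$. Since $G^+$ is the increasing union of the sets
$$
G_\Delta=\{g\in G: d_T(gx,x_0)\le\Delta\ \mbox{ for all }x\in S^+\},
$$
we may fix $r$ and $\Delta$ with $\mu^{*r}(G_\Delta)>0$.

Let $\B$ be the space of $\rho$-Lipschitz Borel functions $f:S^+\to{\mathbb C}$, with norm $\|f\|_\B=\|f\|_\infty+[f]$, where $[f]$ is the Lipschitz constant. It is a Banach algebra, and composition with $x\mapsto g\cdot x$ does not increase the norm. From $|\sigma(g,x)|\le\log N(g)$ and $|\sigma(g,x)-\sigma(g,y)|\le d_H(x,y)$ we get (compare \cite[Lemma 2.2]{CDM})
\begin{equation}\label{lip}
\|\sigma(g,\cdot)\|_\B\le1+3\log N(g),\qquad [\e^{it\sigma(g,\cdot)}]\le2\quad\mbox{for }|t|\le1.
\end{equation}
Set $Pf(x)=\E f(Y_1\cdot x)$.

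\begin{Proposition}\label{contraction}
We have $\E\,c(A_n)\le Ca^n$. There is a unique $P$-invariant probability $\nu$ on $S^+$, and $\|P^nf-\nu(f)\|_\B\le Ca^n\|f\|_\B$ for $f\in\B$.
\end{Proposition}

\noindent{\bf Proof.} Birkhoff's theorem \cite{Birkhoff} says that if $gK$ has $d_H$-diameter at most $D<\infty$, then $d_H(gu,gw)\le\tanh(D/4)\,d_H(u,w)$. On $G_\Delta$ one can take $D=4\Delta$. A product $g$ of $k$ elements of $G_\Delta$ therefore satisfies
$$
d_H(gx,gy)\le(\tanh\Delta)^{k-1}\min(4\Delta,d_H(x,y)),
$$
so that $c(g)\le1/2$ if $k$ is large. Thus $\E\,c(A_{kr})<1$, and the first claim follows by submultiplicativity and independence.

An invariant $\nu$ exists because, for the usual topology, $S^+$ is compact and the action is continuous. Since $\rho\le1$,
$$
\|P^nf-\nu(f)\|_\infty\le[P^nf]\le[f]\,\E\,c(A_n).
$$
This gives the last claim. It also gives uniqueness, since $\|x-y\|\le2\rho(x,y)$, so that $\B$ contains the functions which are Lipschitz for the norm. \hfill$\square$

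\medskip

Let $W_0$ have law $\nu$ and be independent of $(Y_n)$. Set $W_n=A_n\cdot W_0$ and $X_n=\sigma(Y_n,W_{n-1})$. The Lyapunov exponent is $\lambda_\mu=\E X_1$. Replacing $Y_n$ by $\e^{-\lambda_\mu}Y_n$, \emph{we assume that $\lambda_\mu=0$ everywhere except in the statements of the theorems.}

The operator $U=\sum_{n\ge0}(P^n-\nu)$ is bounded on $\B$, with $\nu(Uf)=0$ and $(I-P)Uf=f-\nu(f)$. Let $\bar\sigma(x)=\E\,\sigma(Y_1,x)$ and $\psi=U\bar\sigma$. As $\nu(\bar\sigma)=0$, the variables
\begin{equation}\label{martingale}
D_n=X_n+\psi(W_n)-\psi(W_{n-1})
\end{equation}
are stationary martingale differences. Since $\psi$ is bounded and $\psi(W_0)=\E(X_1+\psi(W_1)\,|\,W_0)$, the asymptotic variance is
\begin{equation}\label{variance}
s^2:=\lim_{n\to\infty}\frac1n\E\big(\sigma(A_n,W_0)^2\big)=\E D_1^2=\E X_1^2+2\,\E\big(X_1\psi(W_1)\big).
\end{equation}

\section{The Fourier operators}

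In this section and the next one, $p>2$ and $q=\min(p,3)$. For $t\in\R$, set $P_tf(x)=\E\big(\e^{it\sigma(Y_1,x)}f(Y_1\cdot x)\big)$. Then
$$
P_t^nf(x)=\E\big(\e^{it\sigma(A_n,x)}f(A_n\cdot x)\big)\qquad\mbox{and}\qquad\|P_tf\|_\infty\le\|f\|_\infty .
$$

\begin{Proposition}\label{fourier}
There is $\delta\in(0,1]$ with the following property. For $|t|\le\delta$, there are $h_t\in\B$ and $\lambda(t)\in{\mathbb C}$ such that $P_th_t=\lambda(t)h_t$, $\nu(h_t)=1$, $|\lambda(t)|\le1$ and, for all $f\in\B$ and $m,n\ge0$,
\begin{itemize}
\item[$(i)$] $\|h_t-1\|_\B\le C|t|$ and $|\lambda(t)-1+s^2t^2/2|\le C|t|^q$;
\item[$(ii)$] $\|P_t^nf-\nu(P_t^nf)\,h_t\|_\infty\le Ca^n\|f\|_\B$;
\item[$(iii)$] $\|P_t^{n+m}f-\lambda(t)^mP_t^nf\|_\infty\le Ca^n\|f\|_\B$.
\end{itemize}
\end{Proposition}

\noindent{\bf Proof.} Let $Q_t=P_t-P$. For real $f\in\B$ we have $\|\e^{if}-1\|_\B\le\|f\|_\B$ and $\|\e^{if}-1-if\|_\B\le\|f\|_\B^2$. Hence, by \eqref{lip},
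\begin{equation}\label{Q}
\|Q_t\|_{\B\to\B}\le C|t|,\qquad\|Q_t1-it\bar\sigma\|_\B\le Ct^2.
\end{equation}
For small $t$, the map
$$
h\mapsto1+U\big(Q_th-\nu(Q_th)\,h\big)
$$
is therefore a strict contraction of the ball $\|h-1\|_\B\le1$ into itself. Its fixed point $h_t$ satisfies $\nu(h_t)=1$ and $\|h_t-1\|_\B\le C|t|$. Applying $I-P$ to the fixed point equation gives $P_th_t=\lambda(t)h_t$, with $\lambda(t)=1+\nu(Q_th_t)$. Taking sup norms, we get $|\lambda(t)|\le1$.

By \eqref{Q}, $Q_th_t=it\bar\sigma+O(t^2)$ in $\B$. As $\nu(\bar\sigma)=0$, the fixed point equation now gives $h_t=1+it\psi+O(t^2)$. Therefore
$$
\lambda(t)-1=\E\big((\e^{itX_1}-1)h_t(W_1)\big)=-\frac{t^2}2\E X_1^2-t^2\,\E\big(X_1\psi(W_1)\big)+O(|t|^q),
$$
and $(i)$ follows from \eqref{variance}.

Let $L_tf=P_tf-\nu(P_tf)h_t$. Since $L_th_t=0$, induction gives $L_t^nf=P_t^nf-\nu(P_t^nf)h_t$ for $n\ge1$. By Proposition \ref{contraction}, $\|L_0^k\|_{\B\to\B}\le1/4$ for some $k$. As $\|L_t-L_0\|_{\B\to\B}\le C|t|$, we have $\|L_t^k\|_{\B\to\B}\le1/2$ for small $t$, which proves $(ii)$. Finally, $P_t^m-\lambda(t)^m$ vanishes at $h_t$ and has norm at most 2 for $\|\cdot\|_\infty$. So $(iii)$ follows from $(ii)$. \hfill$\square$

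\section{Coupling with independent spectral radii}

We first show that $\lambda(t)^{2\ell}$ is almost a characteristic function.

\begin{Lemma}\label{trace}
Let $\ell\ge1$ and $R=\log\kappa(A_{2\ell})$. Then
\begin{gather}
\label{trace1}|\E\,\e^{itR}-\lambda(t)^{2\ell}|\le Ca^\ell\qquad\mbox{for }|t|\le\delta,\\
\label{trace2}|\E R|+|{\rm Var}\,R-2\ell s^2|\le Ca^\ell.
\end{gather}
\end{Lemma}

\noindent{\bf Proof.} Write $A_{2\ell}=BA_\ell$, with $B=Y_{2\ell}\cdots Y_{\ell+1}$, and set $f_B=\e^{it\sigma(B,\cdot)}$. By \eqref{lip}, $\|f_B\|_\B\le3$. Let $z$ be given by \eqref{PF} for $g=A_{2\ell}$. Both $z$ and $W_{2\ell}$ lie in $B\cdot S^+$, hence within distance $c(B)$ of $B\cdot x_0$. Writing $\simeq$ for equality up to $O(a^\ell)$, we get
\begin{align*}
\E\,\e^{itR}&\simeq\E\,\e^{it\sigma(BA_\ell,\,B\cdot x_0)}=\E\big((P_t^\ell f_B)(B\cdot x_0)\big)\\
&\simeq\E\big(\nu(P_t^\ell f_B)\,h_t(B\cdot x_0)\big)=\E\big(\e^{it\sigma(A_{2\ell},W_0)}h_t(B\cdot x_0)\big)\\
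&\simeq\E\big(\e^{it\sigma(A_{2\ell},W_0)}h_t(W_{2\ell})\big)=\nu(P_t^{2\ell}h_t)=\lambda(t)^{2\ell}.
\end{align*}
The first two equalities are obtained by conditioning on $B$. The first and third errors are at most $2\,\E\,c(B)$ and $[h_t]\,\E\,c(B)$, and the second is bounded by item $(ii)$ of Proposition \ref{fourier}. This proves \eqref{trace1}.

By \eqref{PF} and \eqref{trivial}, $\E|R|^q\le C\ell^3$. Expanding both terms of \eqref{trace1} to order 2, we obtain
$$
\Big|\,it\,\E R-\frac{t^2}2\big(\E R^2-2\ell s^2\big)\Big|\le C\big(a^\ell+\ell^3|t|^q\big).
$$
Take $t=\delta a^{\ell/q}$ and separate the real and imaginary parts. Since $q>2$, this gives \eqref{trace2}, with a larger $a<1$. \hfill$\square$

\medskip

We shall use two standard facts on variables with values in Polish spaces.

\smallskip

\emph{Kantorovich-Rubinstein duality} \cite[Theorem 11.8.2]{Dudley}. For a bounded metric, the minimal expected distance over the couplings of two laws $\pi$ and $\pi'$ equals the supremum of $\pi(F)-\pi'(F)$ over the 1-Lipschitz functions $F$.

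\smallskip

\emph{Transfer} \cite[Theorem 6.10]{Kallenberg}. Let $(\xi',\eta')$ be a random pair, let $\xi$ have the law of $\xi'$, and let $\vartheta$ be uniform on $[0,1]$ and independent of $\xi$. Then there is a measurable function $\eta$ of $(\xi,\vartheta)$ such that $(\xi,\eta)$ has the law of $(\xi',\eta')$.

\medskip

Fix an integer $k>p+1$. Let $Z$ be independent of $(Y_n)$, with density $\chi(w)$ proportional to $\big(w^{-1}\sin(\delta w/(2k))\big)^{2k}$. Then $Z\in L^{2p}$, and its characteristic function $\hat\chi$ vanishes outside $[-\delta,\delta]$. Denote by $\pi_n$ the law of the vector $\e^ZA_nx_0$. It is carried by $(0,\infty)^d$, where $d_T$ is the sup distance in logarithmic coordinates. The next lemma is the precise form of \eqref{idea}.

\begin{Lemma}\label{split}
For every $\ell\ge1$ there is a triple $(V',R,V)$ such that $V'$ has law $\pi_{3\ell}$, $R$ has the law of $\log\kappa(A_{2\ell})$, $V$ has law $\pi_\ell$, $R$ and $V$ are independent, and
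$$
\E\min\big(1,d_T(V',\e^RV)\big)\le Ca^\ell .
$$
\end{Lemma}

\noindent{\bf Proof.} Let $R$ have the stated law and be independent of $(Z,A_\ell)$. By duality and transfer, it suffices to prove that
\begin{equation}\label{dual}
\big|\E F(\e^ZA_{3\ell}x_0)-\E F(\e^{Z+R}A_\ell x_0)\big|\le Ca^\ell
\end{equation}
for every $F:(0,\infty)^d\to[0,1]$ which is 1-Lipschitz for $\min(1,d_T)$. We extend $F$ by 0 to the rest of $K$, which is at infinite distance, so that $F$ remains 1-Lipschitz.

For $T>0$, set $F_T(u)=F(u){\bf 1}_{\{|\log\|u\||\le T\}}$ and
$$
\varphi_t(x)=\int_{-T}^TF(\e^wx)\,\e^{-itw}\,dw\qquad(x\in S^+).
$$
Since $d_T(\e^wx,\e^wx')\le d_H(x,x')$ for $x,x'\in S^+$, we have $\|\varphi_t\|_\B\le4T$. By Fourier inversion for $\chi$, for all $x\in S^+$ and $y\in\R$,
$$
\E F_T(\e^{Z+y}x)=\int_{-T}^TF(\e^wx)\chi(w-y)\,dw=\frac1{2\pi}\int_{-\delta}^\delta\hat\chi(t)\,\e^{ity}\varphi_t(x)\,dt .
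$$
Now $A_nx_0=\e^{\sigma(A_n,x_0)}A_n\cdot x_0$. Hence, with $F_T$ in place of $F$, the difference in \eqref{dual} equals
$$
\frac1{2\pi}\int_{-\delta}^\delta\hat\chi(t)\Big(P_t^{3\ell}\varphi_t(x_0)-\E(\e^{itR})\,P_t^\ell\varphi_t(x_0)\Big)dt .
$$
This is $O(Ta^\ell)$, by \eqref{trace1} and item $(iii)$ of Proposition \ref{fourier}. By \eqref{trivial} and Markov's inequality, replacing $F$ by $F_T$ changes each expectation in \eqref{dual} by at most $C\ell/T$. The choice $T=a^{-\ell/2}$ gives \eqref{dual}, with a larger $a<1$. \hfill$\square$

\medskip

We now iterate the lemma. For $j\ge0$, set
$$
\ell_j=\lceil\log^2(j+1)\rceil,\qquad n_j=2(\ell_1+\cdots+\ell_j),\qquad m_j=n_j+\ell_j .
$$
Thus $\ell_0=n_0=m_0=0$, and $\sum_ja^{\ell_j}<\infty$ for every $a\in(0,1)$.

\begin{Proposition}\label{coupling}
On an enlarged probability space, there are independent variables $(R_j)_{j\ge1}$, with $R_j$ distributed as $\log\kappa(A_{2\ell_j})$, and vectors $V_j$ with law $\pi_{\ell_j}$, such that
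$$
\sup_{j\ge1}\big|\sigma(A_{m_j},x_0)-(R_1+\cdots+R_j)-\log\|V_j\|\,\big|<\infty\qquad\mbox{$\P$-a.s.}
$$
\end{Proposition}

\noindent{\bf Proof.} Let $(\vartheta_j)$ be iid uniform variables, independent of $Z$ and $(Y_n)$. Set $V_0=\e^Zx_0$ and $B_j=Y_{m_j}\cdots Y_{m_{j-1}+1}$.

Suppose that $R_1,\ldots,R_{j-1},V_{j-1}$ are mutually independent, have the required laws, and are functions of $Z$, $(Y_n)_{n\le m_{j-1}}$ and $(\vartheta_i)_{i<j}$. The product $B_j$ has $3\ell_j-\ell_{j-1}$ factors, so $B_jV_{j-1}$ has law $\pi_{3\ell_j}$. By transfer, there is a function $(R_j,V_j)$ of $(B_jV_{j-1},\vartheta_j)$ such that $(B_jV_{j-1},R_j,V_j)$ is distributed as the triple of Lemma \ref{split} for $\ell=\ell_j$. Since $(V_{j-1},B_j,\vartheta_j)$ is independent of $(R_i)_{i<j}$, the variables $R_1,\ldots,R_j,V_j$ are mutually independent, and the induction goes on.

The distances $\varepsilon_j=d_T(B_jV_{j-1},\e^{R_j}V_j)$ are finite, and $\sum_j\E\min(1,\varepsilon_j)<\infty$. Hence $\sum_j\varepsilon_j<\infty$ almost surely. Neither $B_j$ nor multiplication by a positive scalar increases $d_T$. So, by induction and the triangle inequality,
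$$
d_T\big(A_{m_j}V_0,\ \e^{R_1+\cdots+R_j}V_j\big)\le\varepsilon_1+\cdots+\varepsilon_j .
$$
Comparing the norms of these two vectors, we see that the supremum in the statement is at most $|Z|+\sum_j\varepsilon_j$. \hfill$\square$

\section{The almost sure invariance principle}

\begin{Theorem}\label{ASIP}
Let $\mu$ be strictly contracting, with a moment of order $p\ge2$. On an enlarged probability space, there are iid variables $(N_n)_{n\ge1}$ with law ${\mathcal N}(0,s^2)$ such that, $\P$-a.s.,
$$
\sup_{x\in S^+}\big|\sigma(A_n,x)-n\lambda_\mu-(N_1+\cdots+N_n)\big|=
\begin{cases}o(\sqrt{n\log\log n})&\mbox{if }p=2,\\ o(n^{1/p})&\mbox{if }p>2.\end{cases}
$$
\end{Theorem}

\noindent{\bf Remark.} The case $s^2=0$ is allowed. Because of the supremum, the theorem covers $\sigma(A_n,W_0)$, $\log\|A_n\|$, $\log v(A_n)$ and, by \eqref{PF}, $\log\kappa(A_n)$.

\medskip

For $p>2$, set $\Psi(u)=\min(u^2,|u|^{2p})$. For $c\ge1$ we have $\Psi(cu)\le c^{2p}\Psi(u)$, hence $\Psi(u+u')\le4^p(\Psi(u)+\Psi(u'))$. We use Sakhanenko's theorem \cite{Sakhanenko} in the following form (see also \cite[Section 3.2]{BLW}). Let $\xi_1,\ldots,\xi_n$ be independent, centered and square integrable, and let $y>0$. Then the $\xi_j$ can be coupled with independent variables $\gamma_j$ of law ${\mathcal N}(0,\E\xi_j^2)$ so that, with $C_p$ depending only on $p$,
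\begin{equation}\label{sakh}
\P\Big(\max_{k\le n}\Big|\sum_{j\le k}(\xi_j-\gamma_j)\Big|\ge C_p\,y\Big)\le\sum_{j\le n}\E\Psi(\xi_j/y).
\end{equation}

All the tail estimates that we need come from the next lemma. Set $b_j=n_j^{1/p}$ and $H_j=\sum_{n_{j-1}<k\le m_j}\Lambda_k$, which is a sum of $3\ell_j$ terms.

\begin{Lemma}\label{tails}
If $p>2$, then $\sum_{j\ge1}\E\Psi(H_j/b_j)<\infty$.
\end{Lemma}

\noindent{\bf Proof.} Let $\Lambda'\ge\Lambda''$ be the two largest terms of $H_j$. Then $H_j\le\Lambda'+3\ell_j\Lambda''$ and $(\Lambda'')^{2p}\le\sum_{k\ne k'}\Lambda_k^p\Lambda_{k'}^p$, where $k,k'\in(n_{j-1},m_j]$. By independence,
$$
\E\Psi(H_j/b_j)\le C\ell_j\,\E\Psi(\Lambda_1/b_j)+C\ell_j^{2p+2}n_j^{-2}.
$$
The last term is summable, as $n_j\ge j$. For the first one, since $n_j-n_{j-1}=2\ell_j$, we have for every $u\ge0$
$$
\sum_{j\ge1}\ell_j\Psi(u/b_j)\le\sum_{n\ge1}\Psi(un^{-1/p})\le u^2\sum_{n\le u^p}n^{-2/p}+u^{2p}\sum_{n>u^p}n^{-2}\le Cu^p .
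$$
It remains to take $u=\Lambda_1$ and to integrate. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{ASIP}.} Almost surely, $A_k\in G^+$ for some $k$. For $n\ge k$ we then have $|\sigma(A_n,x)-\sigma(A_n,y)|\le d_T(A_kx,A_ky)$, which is bounded on $S^+\times S^+$. So it is enough to treat one starting point.

\smallskip

Let $p=2$. The chain $(Y_n,W_{n-1})$ has a unique invariant law, so the sequence \eqref{martingale} is ergodic. A martingale with stationary ergodic increments of variance $s^2$ can be coupled with a sum of iid ${\mathcal N}(0,s^2)$ variables, with an almost sure error $o(\sqrt{n\log\log n})$ (see for instance \cite{Cuny}). As $\psi$ is bounded, this gives the result for the starting point $W_0$.

\smallskip

Let $p>2$, and take $R_j$ and $V_j$ from Proposition \ref{coupling}. By \eqref{PF} and \eqref{trivial}, $|R_j|$ and $|\log\|V_j\||$ are stochastically smaller than $H_j$ and $|Z|+H_j$ respectively. Moreover $\E\Psi(Z/b_j)\le Cn_j^{-2}$. Hence Lemma \ref{tails} remains true with $R_j$ or $\log\|V_j\|$ in place of $H_j$. In particular, $H_j$ and $\log\|V_j\|$ are $o(b_j)$ almost surely. By Proposition \ref{coupling} and \eqref{trivial},
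\begin{equation}\label{reduction}
\max_{n_{j-1}<n\le n_j}\big|\sigma(A_n,x_0)-(R_1+\cdots+R_j)\big|=o(b_j)\qquad\mbox{$\P$-a.s.}
\end{equation}

Only independent variables are left. Set $\xi_j=(R_j-\E R_j)/b_j$. By the above and \eqref{trace2}, $\sum_j\E\Psi(\xi_j)<\infty$. Choose $0=j_0<j_1<\cdots$ such that $\sum_{j>j_i}\E\Psi(\xi_j)\le2^{-(2p+1)i}$ for $i\ge1$. Apply \eqref{sakh} independently on the intervals $(j_i,j_{i+1}]$, with $y=2^{-i}$. For $i\ge1$ its right-hand side is at most $2^{-i}$. So $\sum_j(\xi_j-\gamma_j)$ converges almost surely, by the Borel-Cantelli lemma.

By transfer, we may assume that the $\gamma_j$ are defined on our space. Write $b_j\gamma_j=s_j\Gamma_j$, where $s_j=\sqrt{{\rm Var}\,R_j}$ and the $\Gamma_j$ are iid standard normal. By \eqref{trace2}, $\sum_j\big(|\E R_j|+|s_j-s\sqrt{2\ell_j}|\big)<\infty$. Hence $\sum_j(R_j-s\sqrt{2\ell_j}\,\Gamma_j)/b_j$ converges almost surely, and Kronecker's lemma gives
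\begin{equation}\label{gauss}
\sum_{i\le j}\big(R_i-s\sqrt{2\ell_i}\,\Gamma_i\big)=o(b_j)\qquad\mbox{$\P$-a.s.}
\end{equation}
By transfer again, there are iid ${\mathcal N}(0,s^2)$ variables $N_n$ whose sum over each interval $(n_{j-1},n_j]$ is $s\sqrt{2\ell_j}\,\Gamma_j$. Almost surely $N_n=O(\sqrt{\log n})$, so the sum of the $|N_n|$ over that interval is $o(b_j)$. Since $n_j\sim n_{j-1}$, the theorem follows from \eqref{reduction} and \eqref{gauss}. \hfill$\square$

\section{The Berry-Esseen theorem}

Let $\Phi$ be the standard normal distribution function.

\begin{Theorem}\label{BE}
Let $\mu$ be strictly contracting, with a moment of order $p\in(2,3]$, and assume that $s^2>0$. There is $C>0$ such that, for all $n\ge1$,
\begin{equation}\label{BEineq}
\sup_{u\in\R}\big|\P\big(S_n-n\lambda_\mu\le u\sqrt n\big)-\Phi(u/s)\big|\le Cn^{1-p/2},
\end{equation}
where $S_n$ is any of $\sigma(A_n,x)$ with $x\in S^+$, $\sigma(A_n,W_0)$ or $\log\|A_n\|$.
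\end{Theorem}

\noindent{\bf Proof.} Let $a$ be as in Proposition \ref{fourier}. Reducing $\delta$, we may assume that $\sqrt a\le|\lambda(t)|\le\e^{-s^2t^2/4}$ for $|t|\le\delta$. By item $(iii)$ with $m=1$, the increments of the sequence $\lambda(t)^{-n}P_t^nf$ are $O(a^{n/2}\|f\|_\B)$ in sup norm. Hence $\|P_t^nf\|_\infty\le C|\lambda(t)|^n\|f\|_\B$. Taking $f=1-h_t$, we get, uniformly in $x$ and $n$,
$$
\E\,\e^{it\sigma(A_n,x)}=\lambda(t)^nh_t(x)+P_t^n(1-h_t)(x)=\lambda(t)^n\big(1+O(|t|)\big).
$$
Since $|\lambda(t)-\e^{-s^2t^2/2}|\le C|t|^p$, it follows that
$$
\big|\E\,\e^{it\sigma(A_n,x)}-\e^{-ns^2t^2/2}\big|\le C\big(|t|+n|t|^p\big)\e^{-ns^2t^2/4}\qquad(|t|\le\delta).
$$
Esseen's inequality \cite[XVI.3]{Feller} states that, for distribution functions $F_1$ and $F_2$ with characteristic functions $f_1$ and $f_2$, where $F_2$ has a bounded density,
$$
\|F_1-F_2\|_\infty\le\frac1\pi\int_{-\delta}^\delta\frac{|f_1(t)-f_2(t)|}{|t|}\,dt+\frac{24\|F_2'\|_\infty}{\pi\delta}.
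$$
For the laws of $\sigma(A_n,x)$ and ${\mathcal N}(0,ns^2)$, the right-hand side is at most $C(n^{-1/2}+n^{1-p/2})$. This proves \eqref{BEineq} for $\sigma(A_n,x)$, and integration with respect to $\nu$ gives it for $\sigma(A_n,W_0)$.

Finally, $x\le d\,x_0$ on $S^+$, so $0\le\log\|A_n\|-\sigma(A_n,x_0)\le\log d$. A bounded perturbation of $S_n$ adds only $O(n^{-1/2})$ to the bound in \eqref{BEineq}. \hfill$\square$

\section{The spectral radius and the matrix coefficients}

Let $\tilde\mu$ be the law of the transpose $Y_1^\top$. It is strictly contracting, since $\mu$ is.

\begin{Theorem}\label{coefficients}
\begin{itemize}
\item[$(i)$] In Theorem \ref{ASIP}, assume also that $\tilde\mu$ admits a moment of order $p$. Then the conclusion holds for $\log\langle y,A_nx\rangle$, uniformly in $x,y\in S^+$.
\item[$(ii)$] Under the assumptions of Theorem \ref{BE}, \eqref{BEineq} holds for $\log v(A_n)$ and $\log\kappa(A_n)$. If moreover $\tilde\mu$ admits a moment of order 1, it holds for $\log\langle y,A_nx\rangle$, uniformly in $x,y\in S^+$, and for $\inf_{x,y\in S^+}\log\langle y,A_nx\rangle$.
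\end{itemize}
\end{Theorem}

\noindent{\bf Remark.} Item $(i)$ contains Theorem 6.2 of \cite{CDM}. Item $(ii)$ removes the loss in Propositions 7.2 and 7.3 there. Under additional conditions, such rates are in \cite{XGL} and, as reported in \cite{CSXZ}, in a later version of \cite{CDM}.

\medskip

\noindent{\bf Proof.} Let $\tau$ be the first positive multiple of $r$ such that $Y_\tau\cdots Y_{\tau-r+1}\in G_\Delta$, and let $\Theta=\Delta+\Lambda_1+\cdots+\Lambda_\tau$. By \eqref{trivial}, $d_T(A_\tau x,x_0)\le\Theta$ for all $x\in S^+$. Hence
\begin{equation}\label{left}
|\sigma(A_n,x)-\sigma(Y_n\cdots Y_{\tau+1},x_0)|\le\Theta\qquad(n\ge\tau,\ x\in S^+).
\end{equation}
The time $\tau$ has a geometric tail, and $\{\tau\ge k\}$ is independent of $\Lambda_k$. By Minkowski's inequality, $\Theta\in L^\beta$ whenever $\Lambda_1\in L^\beta$ and $\beta\ge1$.

Extend $(Y_k)$ to an iid sequence indexed by ${\mathbb Z}$. Define $(\tau_n',\Theta_n')$ in the same way from $Y_n^\top,Y_{n-1}^\top,\ldots$, with the constants $r$ and $\Delta$ of $\tilde\mu$. The law of this pair does not depend on $n$. Moving the last $\tau_n'$ matrices onto $y$, and using $\langle x_0,u\rangle=\|u\|/d$ on $K$, we get
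\begin{equation}\label{right}
\big|\log\langle y,A_nx\rangle+\log d-\sigma(A_{n-\tau_n'},x)\big|\le\Theta_n'\qquad(n\ge\tau'_n,\ x,y\in S^+).
\end{equation}
Applying \eqref{right} to $y$ and to $x_0$ gives $|\log\langle y,A_nx\rangle-\sigma(A_n,x)|\le2\Theta_n'+\log d$. Under the assumptions of $(i)$, the Borel-Cantelli lemma shows that, almost surely, $\tau_n'\le n$ for large $n$ and $\Theta_n'=o(n^{1/p})$. This proves $(i)$.

Let $S_n$ be one of the quantities in $(ii)$. For $\log v(A_n)$ and $\log\kappa(A_n)$, put $\tau'_n=\Theta'_n=0$ instead. Let $k+k'\le n/2$. On the event $\{\tau=k,\tau_n'=k'\}$, \eqref{left} and \eqref{right} give
$$
|S_n-\sigma(Y_{n-k'}\cdots Y_{k+1},x_0)|\le\Theta^*:=\Theta+\Theta_n'+\log d .
$$
This event, and the value of $\Theta^*$ on it, depend only on the first $k$ and the last $k'$ factors of $A_n$. Condition on these factors and apply Theorem \ref{BE} to the others. On this event, the conditional probability of $\{S_n\le u\sqrt n\}$ differs from $\Phi(u/s)$ by at most
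$$
C\big(n^{1-p/2}+\Theta^*n^{-1/2}+(k+k')/n\big),
$$
uniformly in $u$. The expectations of $\Theta^*$ and $\tau+\tau_n'$ are bounded in $n$. In particular $\P(\tau+\tau_n'>n/2)\le C/n$, and $(ii)$ follows by integration. \hfill$\square$

\section{Generalization to cones}

As in \cite[Section 10]{CDM}, one may replace $[0,\infty)^d$ by a closed convex cone which has non-empty interior and contains no line. Let $K$ be this cone without the origin. Fix $x_0$ and $x_0^*$ in the interiors of the cone and of its dual, with $\langle x_0^*,x_0\rangle=1$, and set $\|u\|=\langle x_0^*,u\rangle$ on $K$. Let $G$ consist of the matrices which preserve both $K$ and its interior, and $G^+$ of those which map $K$ into its interior. Define $M$ with the order of the cone.

Birkhoff's theorem and \eqref{PF} remain valid. The interior of $K$ is Polish for $d_T$ and lies at infinite distance from the boundary. Order intervals are bounded, so the Euclidean distance on $S^+$ is at most $C\rho$. Finally, $x\le Cx_0$ on $S^+$. These are the only properties of the orthant that were used, so Theorems \ref{ASIP} and \ref{BE} hold with the same proofs. So does Theorem \ref{coefficients}, where the transposes now act on the dual cone, with base point $x_0^*$, and $y$ ranges over its section $\langle y,x_0\rangle=1$.

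\end{document}
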